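\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\bW}{\mathbf W}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bS}{\mathbf S}
\newcommand{\bs}{\mathbf s}
\newcommand{\ff}{\mathbf f}

\begin{document}

\title[Critical level sets of the Gaussian free field]{Critical level sets of the discrete Gaussian free field on Galton-Watson trees and random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the level sets of the discrete Gaussian free field near the critical level $h^*$. On any supercritical Galton-Watson tree with finite mean, we characterize $h^*$ by an eigenvalue equation and show that the phase transition is sharp and continuous, with mean-field exponents. On random regular graphs, and on random graphs with prescribed bounded degrees at least three, we show that the critical window has width $n^{-1/3}$ and that, conditionally on the graph, the cluster sizes have the Erd\H{o}s-R\'enyi scaling limit. Our starting point is the annealed recurrence found by M. Tassy in \cite{Tas} for random interlacements.
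\end{abstract}
\maketitle

\section{Introduction}

This note is about level-set percolation of the Gaussian free field when the underlying graph is random. We ask where the critical level of a Galton-Watson tree lies, whether there is percolation at this level, and how large the critical clusters are on a finite random graph which looks locally like such a tree. Theorem \ref{thm:tree} answers the first two questions and Theorem \ref{thm:graph} the third.

Let $\Delta$ be the Laplacian of a graph (degree matrix minus adjacency matrix). The Gaussian free field $\varphi$ is the centered Gaussian field on the vertices with covariance $g$. Here $g=\Delta^{-1}$ is the Green function if the graph is transient, and $g$ is the pseudo-inverse of $\Delta$ if it is finite (the zero-average field). A vertex $x$ is open at level $h$ if $\varphi_x\ge h$, and the clusters are the components of the subgraph induced by the open vertices. On a transient graph, $h^*$ is the infimum of the levels at which all clusters are a.s. finite.

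On regular trees, Sznitman \cite{Szn} characterized $h^*$ by an eigenvalue equation. The off-critical phases are described in \cite{AC1} and the critical one in \cite{CL}. On Galton-Watson trees much less is known. Ab\"acherli and Sznitman \cite{AS} proved that $h^*$ is deterministic and at most $\sqrt{2u^*}$, where $u^*$ is the critical parameter of random interlacements. They obtained strict inequality when the offspring law has an exponential moment. Drewitz, Gallo and Pr\'evost \cite{DGP} proved that $h^*>0$. A non-rigorous treatment by the cavity method is given in \cite{Kuh}.

On a random regular graph, the clusters are logarithmic for fixed $h>h^*$ \cite{AC2}, and there is a giant cluster for fixed $h<h^*$ \cite{Con,Cer}. Goswami and Pal \cite{GP} found the order of the critical clusters on expanders for a different model, the field on the metric graph, whose critical level is $0$. For the discrete field, to our knowledge, neither the width of the critical window nor the order of the critical clusters was known.

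Let $T$ be a Galton-Watson tree with root $\varnothing$, generating function $f$ and extinction probability $q$. We assume that
\begin{equation}\tag{A0}\label{A0}
1<f'(1)<\infty .
\end{equation}
On non-extinction $T$ is a.s. transient \cite{LP}. We write $\bar\PP$ for the joint law of $T$ and $\varphi$ given non-extinction, and $\cC^h$ for the cluster of the root. Attach an extra vertex to $\varnothing$, and let $\gamma=\gamma(T)$ be the probability that the simple random walk from $\varnothing$ never hits it. Thus $\gamma=0$ if $T$ is finite. Put $\cL(t)=\EE[e^{-t\gamma}]$, without conditioning. For $a=(a^1,a^2)$ and $b$ in $\RR^2$ define
\begin{equation}
\ell_j(a)=\EE\big[\gamma^je^{-\gamma|a|^2/2}\big]\quad(j=0,1),\qquad w(a,b)=\tfrac1{2\pi}e^{-|a-b|^2/2},
\end{equation}
and set $\alpha=f'(\ell_0)$, $\beta=f''(\ell_0)\ell_1$. Let $X$ be the Banach space of pairs $u=(u_0,u_1)$ of continuous functions on $\RR^2$ with
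\[
\|u\|=\sup|u_0|+\int u_1^\sharp<\infty,\qquad u_1^\sharp(a)=\sup_{|b-a|<1}|u_1(b)| .
\]
For $h>0$, let $r(M_h)$ be the spectral radius on $X$ of the operator
\begin{equation}\label{eq:M}
M_hu(a)=\int_{b^1\ge h}w(a,b)\begin{pmatrix}\alpha(b)+\beta(b)&\alpha(b)\\ \beta(b)&\alpha(b)\end{pmatrix}u(b)\,db .
\end{equation}

\begin{thm}\label{thm:tree}
Assume \eqref{A0}. Then $h^*$ is the unique positive solution of
\begin{equation}\label{eq:char}
r(M_h)=1,
\end{equation}
and $|\cC^h|$ has an exponential moment under $\bar\PP$ for every $h>h^*$. There are $c_1,c_2\in(0,\infty)$ such that, as $k\to\infty$ and as $h\uparrow h^*$,
\begin{equation}\label{eq:exp}
\bar\PP\big[|\cC^{h^*}|>k\big]\sim c_1k^{-1/2},\qquad \bar\PP\big[|\cC^h|=\infty\big]\sim c_2(h^*-h).
\end{equation}
In particular there is no percolation at $h^*$. Finally,
\begin{equation}\label{eq:strict}
h^*<\sqrt{2u^*}.
\end{equation}
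\end{thm}

We turn to finite graphs. Let $G_n$ be the configuration model on $n$ vertices, that is, the multigraph obtained by matching half-edges uniformly. Let $p^n_k$ be the proportion of vertices of degree $k$. We assume that, for some probability $p$ on a finite set $\{3,\dots,D\}$,
\begin{equation}\tag{A1}\label{A1}
p_k^n=p_k+o(n^{-1/3}),\qquad p_k^n=0\text{ whenever }p_k=0 .
\end{equation}
Now $h^*$ is the critical level for $f(t)=\sum_kkp_kt^{k-1}/\sum_kkp_k$. Let $\cC_1,\cC_2,\dots$ be the clusters of $G_n$ at a level $h_n$, by decreasing size. Let $\zeta(\lambda)\in l^2$ be the decreasing sequence of the lengths of the excursions above past minima of $\mathsf B_t+\lambda t-t^2/2$, where $\mathsf B$ is a Brownian motion. This is Aldous' limit for the critical Erd\H{o}s-R\'enyi graph \cite{Ald}.

\begin{thm}\label{thm:graph}
Assume \eqref{A1}. There are $c_3,c_4\in(0,\infty)$, depending only on $p$, such that the following holds. If $n^{1/3}(h^*-h_n)\to\lambda\in\RR$, then for every bounded continuous $\Phi:l^2\to\RR$,
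\begin{equation}\label{eq:window}
\EE\Big[\Phi\big(n^{-2/3}(|\cC_j|)_{j\ge1}\big)\,\Big|\,G_n\Big]\longrightarrow\EE\big[\Phi(c_3\zeta(c_4\lambda))\big]\quad\text{in probability.}
\end{equation}
If $h_n\to h^*$ and $n^{1/3}(h^*-h_n)\to\infty$, then
\begin{equation}\label{eq:super}
\frac{|\cC_1|}{n(h^*-h_n)}\longrightarrow2c_3c_4,\qquad\frac{|\cC_2|}{|\cC_1|}\longrightarrow0\quad\text{in probability.}
\end{equation}
The same holds for the uniform simple graph with these degrees, and in particular for the random $d$-regular graph, $d\ge3$.
\end{thm}

Both theorems face the same obstacle: the law of the field on a finite set depends on the entire graph. Once some values of the field are revealed, the unexplored part is no longer a Galton-Watson tree or a configuration model. For random interlacements Tassy \cite{Tas} observed that the dependence consists of one factor $e^{-u\gamma}$ per subtree, and that averaging these factors over the tree gives an exact recurrence. He deduced that $f'(\cL(u^*))=1$.

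For the free field a determinant destroys this product form. We restore it by adding a second free field and a uniform spanning forest. The cancellation of determinants behind this is classical, see \cite{LeJ}. Section 2 gives the resulting formula, and Section 3 carries out Tassy's averaging. We also split off a rank-one part of the edge weight $w$, as Nummelin \cite{Num} does for Markov chains. This cuts the clusters into small pieces, called blobs as in \cite{BBSW}. On the tree the blobs form an ordinary Galton-Watson process, which gives Theorem \ref{thm:tree} in Section 4. On $G_n$ they are joined by an exact configuration model, which plays the role of the one found by Cooper and Frieze for the vacant set of random walk \cite{CF,CT}. We compute its degrees in Section 5 and prove Theorem \ref{thm:graph} in Section 6.

\section{Definitions and preliminary results}

Trees carry the Ulam-Harris labeling. The parent of $x$ is $\hat x$, its generation is $|x|$, and $T_x$ is the subtree of its descendants, $x$ included. We put $\gamma_x=\gamma(T_x)$. This is also the effective conductance from $\hat x$ to infinity through $x$. A \emph{pattern} $K$ is a finite subtree containing the root, together with a prescribed number of children for each of its vertices. The children which are not in $K$ form the set $\partial K$. We write $T\supset K$ if $T$ contains these vertices with these numbers of children. Constants $c,C$ may change from line to line, and whp means with probability tending to one.

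On a tree, given $\varphi_x$, the field on $T_x$ is independent of the field outside. Hence an infinite cluster exists with positive probability if and only if $\cC^h$ is infinite with positive probability. By Lemma 5.1 of \cite{AS} and Theorem 1.1 of \cite{DGP}, $h^*$ is a positive constant under \eqref{A0}. Thus $\bar\PP[|\cC^h|=\infty]$ is positive for $h<h^*$ and zero for $h>h^*$.

Fix a continuous, compactly supported function $s\ge0$ on $\RR^2$ with $s(a)s(b)\le w(a,b)/2$. We only consider levels $h>0$ such that $s$ vanishes on $\{a^1<h\}$. Let $H$ be a transient tree or a finite connected multigraph. Its \emph{marks} are the following.
\begin{itemize}
\item A pair $\phi=(\varphi,\psi)$ of independent free fields.
\item An independent set of edges $F$, which is the uniform spanning tree if $H$ is finite and the wired spanning forest otherwise.
\item A set of \emph{special} edges. Given $\phi$ and $F$, each edge $xy\notin F$ is special independently with probability $s(\phi_x)s(\phi_y)/w(\phi_x,\phi_y)$.
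\end{itemize}
Both ends of a special edge are open. The \emph{blobs} are the components which remain of the clusters of $\varphi$ when the special edges are removed. We write $B_x$ for the blob of $x$ (empty if $x$ is closed), $\sigma_x$ for the number of special half-edges at $x$, and $d(B)=\sum_{x\in B}\sigma_x$.

Let $K$ be a finite subgraph of $H$ without cycles, with $|K|$ vertices and signed incidence matrix $\nabla$. Suppose that the restriction $\Sigma$ of $g$ to $K$ is invertible, which holds unless $K$ contains all vertices. Put $\Lambda=\Sigma^{-1}-\nabla^{\mathsf T}\nabla$. For a set $\omega$ of edges of $K$, let $\Lambda^\omega$ be the matrix $(\sum_{x\in I,y\in J}\Lambda_{xy})_{I,J}$ indexed by the components of $\omega$, isolated vertices of $K$ included.

\begin{lem}\label{lem:density}
We have $\PP[\phi|_K\in da,\ F\cap K=\omega]=\rho_H(K,a,\omega)\,da$, where
\begin{equation}\label{eq:density}
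\rho_H(K,a,\omega)=\frac{\det\Lambda^\omega}{(2\pi)^{|K|}}\exp\Big(-\frac12\sum_{xy\text{ edge of }K}|a_x-a_y|^2-\frac12\sum_{x,y\in K}\Lambda_{xy}\,a_x\cdot a_y\Big).
\end{equation}
\end{lem}

\begin{proof}
By the transfer current theorem \cite[Chapters 4 and 10]{LP}, $F\cap K$ is determinantal with kernel $\nabla\Sigma\nabla^{\mathsf T}$. For a diagonal matrix $z$ indexed by the edges of $K$, this gives
\[
\EE\prod_{e\in F\cap K}z_e=\det\big(I+(z-I)\nabla\Sigma\nabla^{\mathsf T}\big)=\det\Sigma\,\det\big(\Lambda+\nabla^{\mathsf T}z\nabla\big).
\]
Take $z=t$ on $\omega$ and $z=0$ elsewhere. The coefficient of $t^{|\omega|}$ on the left is $\PP[F\cap K=\omega]$. On the right, use as coordinates the gradients along $\omega$ and the value at one vertex of each component. This change of basis has determinant $\pm1$, and it shows that the coefficient is $\det\Sigma\,\det\Lambda^\omega$. The density of $\phi|_K$ is the exponential in \eqref{eq:density} divided by $(2\pi)^{|K|}\det\Sigma$, so $\det\Sigma$ cancels.
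\end{proof}

If $K$ is a pattern in a transient tree $T$, then $\Sigma^{-1}$ is the trace of the Dirichlet form on $K$. So $\Lambda$ is diagonal, with $\Lambda_{xx}=\sum_{y\in\partial K,\hat y=x}\gamma_y$, and
\begin{equation}\label{eq:quenched}
\rho_T(K,a,\omega)=\frac1{2\pi}\prod_{x\in K\setminus\{\varnothing\}}w(a_{\hat x},a_x)\sum_R\prod_{y\in\partial K}\gamma_y^{1_R(y)}e^{-\gamma_y|a_{\hat y}|^2/2}.
\end{equation}
The sum is over the sets $R\subset\partial K$ having exactly one element attached to each component of $\omega$.

We end this section with two results on the configuration model, stated under stronger hypotheses than necessary. In the first we have rescaled the Brownian motion to its standard form.

\begin{thm}[Theorem 1 of \cite{DHLS}, Theorem 2.4 of \cite{JL}]\label{thm:CM}
Let $d_1,\dots,d_N\ge1$ have even sum $d_+$. Assume that, as $N\to\infty$, their empirical law converges with all its moments to a law which charges $1$, and that $\nu_N=\sum_id_i(d_i-1)/d_+\to1$. Let $V$ be the variance of the size-biased limit law. Let $\cK_1,\cK_2,\dots$ be the components of the configuration model, by decreasing size.

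(a) If $(\nu_N-1)d_+^{1/3}V^{-2/3}\to\lambda\in\RR$, then $V^{1/3}d_+^{-2/3}(|\cK_j|)_j\to\zeta(\lambda)$ in law in $l^2$.

(b) If $(\nu_N-1)d_+^{1/3}\to\infty$, then $|\cK_1|/(d_+(\nu_N-1))\to2/V$ and $|\cK_2|/|\cK_1|\to0$ in probability.
\end{thm}

\section{The annealed recurrence}

We allow the root to have its own generating function $f_\circ$. It is $f$ in Section 4 and the generating function of the degrees in Section 5. Let $\PP$ be the joint law of $T$ and its marks. On extinction there are no marks, and all blobs and clusters are empty. We write $B=B_\varnothing$.

Given $T\supset K$, the variables $\gamma_y$, $y\in\partial K$, are independent copies of $\gamma$. The right side of \eqref{eq:quenched} vanishes on extinction. Averaging it gives
\begin{multline}\label{eq:annealed}
\PP[T\supset K,\ \phi|_K\in da,\ F\cap K=\omega]\\
=\frac{\PP[T\supset K]}{2\pi}\prod_{x\in K\setminus\{\varnothing\}}w(a_{\hat x},a_x)\sum_R\prod_{y\in\partial K}\ell_{1_R(y)}(a_{\hat y})\,da .
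\end{multline}
To prescribe that an edge outside $\omega$ is special, or is not, we replace its factor $w$ by $s\otimes s$, or by $w-s\otimes s$.

Let $W$ be the integral operator with kernel $w$, let $1_h$ be the indicator of $\{a^1\ge h\}$, and put $\ell=(\ell_0,\ell_1)$ and $\bs=(s,0)$. For pairs of functions define
\begin{gather*}
\ff(u)=\big(f(u_0),f'(u_0)u_1\big),\qquad\langle u,v\rangle=\int(u_0v_1+u_1v_0),\\
\bW v=\big(W(v_0+v_1),Wv_1\big),\qquad\bS v=\langle\bs,v\rangle\bs,\qquad\bW^0=\bW-\bS .
\end{gather*}
On nonnegative pairs $\bW/2\le\bW^0\le\bW$. Since $\ell_1$ is bounded, integrable and radially decreasing, $\ell\in X$.

When $f_\circ=f$, put $\chi=\sum_{|x|=1}\gamma_x$, so that $\gamma=\chi/(1+\chi)$. We have $\ff(\ell)(a)=\EE[(1,\chi)e^{-\chi|a|^2/2}]$ and $We^{-\chi|\cdot|^2/2}=(1+\chi)^{-1}e^{-\gamma|\cdot|^2/2}$. Therefore
\begin{equation}\label{eq:fixed}
\ell=\bW\ff(\ell).
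\end{equation}

Let $B^k$ be the part of $B$ in generations at most $k$. Let $d^k$ be the number of special edges $\hat xx$ with $\hat x\in B$ and $|x|\le k$.

\begin{prop}\label{prop:rec}
For $z,y>0$, define $u^0=\ell$ and
\begin{equation}\label{eq:rec}
u^{k+1}=y\,\bS\ff(\ell)+\bW^0\big[(1-1_h)\ff(\ell)+z1_h\ff(u^k)\big].
\end{equation}
Then for every measurable $\Psi\ge0$,
\begin{equation}\label{eq:root}
\EE\big[\Psi(\phi_\varnothing)z^{|B^k|}y^{d^k};\,B\ne\emptyset\big]=\frac z{2\pi}\int1_h\,\Psi\,f_\circ'(u_0^k)\,u_1^k .
\end{equation}
\end{prop}

\begin{proof}
Apply \eqref{eq:annealed} with $K$ equal to generations $0$ to $k$. We sum and integrate from the leaves towards the root. All terms are nonnegative.

The total weight of the edge $\hat xx$ and of everything in $T_x$ is a function of $a_{\hat x}$. Split it into a pair $u$, where $u_1$ collects the configurations in which the $\omega$-component of $\hat x$ is attached to $R$ through $x$, and $u_0$ collects the others. For $x\in\partial K$ this pair is $\ell$.

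Suppose that $x\in K$ has $i$ children, each with pair $u$. The component of $x$ is attached to $R$ through no child with weight $u_0^i$, and through exactly one child with weight $iu_0^{i-1}u_1$. Averaging over $i$ gives $v=\ff(u)$. In the first case the edge $\hat xx$ must be in $\omega$, and it contributes $(Wv_0,0)$. In the second case it contributes $(0,Wv_1)$ if it is in $\omega$, and $(Wv_1,0)$ if it is not. Only in this last situation can it be special, which accounts for the part $\bS v$. The edge thus transforms $v$ into $\bS v+\bW^0v$.

If $\hat x\notin B$, no factor $z$ or $y$ occurs in $T_x$, and the pair is $\ell$ by \eqref{eq:fixed}. If $\hat x\in B$, then either the edge is special, or $x$ is closed, or $x\in B$. These are the three terms of \eqref{eq:rec}. The component of the root has to be attached through exactly one child, which gives \eqref{eq:root}.
\end{proof}

Suppose that $s\not\equiv0$. Let $\QQ$ be the law of the marked tree with $f_\circ=f$, biased by $s(\phi_\varnothing)$. By \eqref{eq:root} the normalizing constant is $c_0/2\pi$, where $c_0=\langle\bs,\ff(\ell)\rangle>0$. We also write $\QQ$ for the expectation.

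\begin{lem}\label{lem:branch}
Given that $\hat xx$ is special, and given the marked tree outside $T_x$, the marked tree $T_x$ has law $\QQ$. Moreover, if $f_\circ'=f_\circ'(1)f$, then for $\Phi\ge0$,
\begin{equation}\label{eq:palm}
\EE\big[\sigma_\varnothing\,\Phi(|B|,d(B)-1)\big]=\varkappa\,\QQ\big[\Phi(|B|,d(B))\big],\qquad\varkappa=f_\circ'(1)c_0^2/2\pi .
\end{equation}
\end{lem}

\begin{proof}
Take a pattern containing $x$. A special edge $\hat xx$ is not in $\omega$, so the sum over $R$ in \eqref{eq:annealed} is a product of two sums, one for each side of the edge. The weight $s(a_{\hat x})s(a_x)$ is also a product. The factor which belongs to $T_x$ is $c_0$ times the density of $\QQ$. This proves the first claim.

For \eqref{eq:palm}, sum over the child $x$ of the root which carries the distinguished special edge, and integrate out $T_x$. This leaves the factor $c_0s(a_\varnothing)$. The number of other children of the root is weighted by the coefficients of $f_\circ'=f_\circ'(1)f$.
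\end{proof}

\section{Characterization of $h^*$}

We now linearize \eqref{eq:rec} at $\ell$. Put $\bJ_hu=1_h\,(\alpha u_0,\beta u_0+\alpha u_1)$. Then $M_h=\bW\bJ_h$, and we set $M_h^0=\bW^0\bJ_h$. The operators $\bW$, $\bW^0$ and $\bJ_h$ are symmetric for $\langle\cdot,\cdot\rangle$. On $\{a^1\ge h\}$ we have $\ell_0\le\cL(h^2/2)<1$, so each derivative of $f$ is bounded at the values of $\ell_0$ there. This is why no higher moment of the offspring law is needed.

\begin{lem}\label{lem:op}
The operators $M_h$ and $M_h^0$ are locally Lipschitz in $h$ for the operator norm. Each is the sum of a compact operator and an operator of spectral radius at most $f'(q)<1$. Moreover $r(M_h)<1$ for large $h$.
\end{lem}

\begin{proof}
We have $\sup|u_1|\le\|u\|$, and the integral of $|u_1|$ over any line is at most $\|u\|$. So $v=(\bJ_h-\bJ_{h'})u$ is supported in a strip of width $\delta=|h-h'|$, is bounded by $C\|u\|$, and satisfies $\int|v_1|\le C\delta\|u\|$. This gives $\|\bW|v|\|\le C\delta\|u\|$, which is the first claim.

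Write $M_h=f'(q)\bW1_h+\bW(\bJ_h-f'(q)1_h)$. We have $\|(\bW1_h)^k\|\le\|\bW^k\|\le k+1$, which bounds the spectral radius of the first term. At infinity $\ell_0\to q$, so $\alpha\to f'(q)$. Also $1_h\beta\le C\ell_1$. Hence the second term tends to $0$ in norm as $h\to\infty$, and $r(M_h)<1$ for large $h$.

For the same reason, the second term is a norm limit of operators in which the integration is restricted to a ball. These map the unit ball of $X$ to equi-Lipschitz functions under a common Gaussian bound, so they are compact. Finally $M_h-M_h^0$ has rank at most one.
\end{proof}

Outside the disc of radius $f'(q)$ the spectra therefore consist of isolated eigenvalues, and $\max(r(M_h),f'(q))$ is continuous in $h$. We will also use the Krein-Rutman theorem in the following form \cite{Nus}: if the spectral radius of a positive operator on a Banach lattice exceeds its essential spectral radius, then it is an eigenvalue with a nonnegative eigenvector. All entries of the kernels of $M_h$ and $M^0_h$ are positive for $b^1\ge h$. So both coordinates of such an eigenvector are positive everywhere.

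\begin{lem}\label{lem:tails}
Suppose that $r(M^0_{h_0})<1$. For $h$ in a neighborhood of $h_0$, the variable $|B|+d(B)$ has a uniformly bounded exponential moment under $\PP$, and the law of $(|B|,d(B))$ is continuous in $h$. If $s\not\equiv0$, the same holds under $\QQ$, and
\begin{equation}\label{eq:nu}
\nu(h):=\QQ[d(B)]=\big\langle\bs,\bJ_h(I-M_h^0)^{-1}\bs\big\rangle .
\end{equation}
\end{lem}

\begin{proof}
Choose an equivalent norm on $X$ for which $\|M_h^0\|\le\theta<1$ near $h_0$. Take $y=z>1$ and put $v^k=u^k-\ell$. By \eqref{eq:fixed}, \eqref{eq:rec} and Taylor's formula,
\[
\|v^{k+1}\|\le\theta\|v^k\|+C\big(\|v^k\|^2+z-1\big)
\]
as long as $\|v^k\|$ is small. For $z$ close to $1$, the sequence $v^k$ thus stays in a small ball, and \eqref{eq:root} with $\Psi=1$ or $\Psi=s$ is bounded in $k$. This gives the exponential moments.

For $z,y\le1$ we have $0\le u^k\le\ell$, and \eqref{eq:root} is continuous in $h$ by dominated convergence. The uniform tails carry this continuity to $k=\infty$. Finally, at $z=y=1$ we have $\partial_yu^k=c_0\sum_{j<k}(M_h^0)^j\bs$. Inserting this in \eqref{eq:root} with $\Psi=s$ and letting $k\to\infty$ gives \eqref{eq:nu}.
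\end{proof}

Let $h_c>0$ be any solution of \eqref{eq:char}. We choose $s\not\equiv0$ with
\begin{equation}\label{eq:supp}
\operatorname{supp}s\subset[h_c+1,h_c+2]\times[h_c-2,h_c-1].
\end{equation}
The condition on the second coordinate will only be used in Section 6.

\begin{prop}\label{prop:crit}
We have $r(M^0_{h_c})<1$, $\nu(h_c)=1$ and $\nu'(h_c)\in(-\infty,0)$.
\end{prop}

\begin{proof}
We drop the index $h_c$. Let $u>0$ satisfy $Mu=u$. Note that $Mv=M^0v+\langle\bs,\bJ v\rangle\bs$. If $r_0=r(M^0)\ge1$, there is $v>0$ with $M^0v=r_0v$. By symmetry,
\[
\langle\bJ u,v\rangle=\langle Mu,\bJ v\rangle=\langle\bJ u,Mv\rangle=r_0\langle\bJ u,v\rangle+\langle\bs,\bJ u\rangle\langle\bs,\bJ v\rangle .
\]
All these brackets are positive, which is a contradiction. So $r_0<1$.

Normalize $u$ by $\langle\bs,\bJ u\rangle=1$. Then $u=(I-M^0)^{-1}\bs$, and \eqref{eq:nu} gives $\nu(h_c)=1$.

For $h$ near $h_c$ let $v=(I-M_h^0)^{-1}\bs$, so that $\|v-u\|\le C|h-h_c|$. From $u=\bs+\bW^0\bJ u$, $v=\bs+\bW^0\bJ_hv$ and symmetry, we get $\nu(h)-\nu(h_c)=\langle u,(\bJ_h-\bJ)v\rangle$. Replacing $v$ by $u$ costs $O(|h-h_c|^2)$. Hence
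\[
\nu'(h_c)=-\int_\RR(\beta u_0^2+2\alpha u_0u_1)(h_c,t)\,dt\in(-\infty,0).\qedhere
\]
\end{proof}

By \eqref{eq:annealed}, it has positive $\QQ$-probability that all children of the root are closed, and positive $\PP$-probability that an edge at the root is special. So at level $h_c$,
\begin{equation}\label{eq:V}
\QQ[d(B)=0]>0,\qquad V:=\operatorname{Var}_\QQ d(B)>0,\qquad\EE[d(B)]>0 .
\end{equation}
We also put $\mu=\QQ[|B|]$ at this level.

\begin{proof}[Proof of \eqref{eq:char} and of the exponential moment]
Take first $s\equiv0$, so that $B=\cC^h$ and $M^0_h=M_h$. By Lemma \ref{lem:tails}, $|\cC^h|$ has an exponential moment whenever $r(M_h)<1$. Thus $r(M_h)\ge1$ for $0<h<h^*$. By Lemma \ref{lem:op} and continuity, \eqref{eq:char} has a positive solution.

Let $h_c$ be any such solution, and choose $s$ as in \eqref{eq:supp}. For $h$ near $h_c$ the blobs are finite. By Lemma \ref{lem:branch}, $\cC^h$ consists of $B$ and of $d(B)$ independent Galton-Watson families of blobs. In these families, the size and the number of children of a blob have the law of $(|B|,d(B))$ under $\QQ$. By Proposition \ref{prop:crit} they are supercritical for $h$ slightly below $h_c$ and subcritical for $h$ slightly above. Hence $h_c=h^*$, and the solution is unique. By continuity, $r(M_h)<1$ for all $h>h^*$.
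\end{proof}

\begin{proof}[Proof of \eqref{eq:exp}]
The survival probability $\epsilon$ of one family solves $1-\epsilon=\QQ[(1-\epsilon)^{d(B)}]$. As $h\uparrow h^*$ it tends to $0$, by \eqref{eq:V} and Lemma \ref{lem:tails}. Expanding the equation gives $\epsilon\sim2(\nu(h)-1)/V$. Therefore
\[
\PP[|\cC^h|=\infty]=1-\EE[(1-\epsilon)^{d(B)}]\sim2\,\EE[d(B)]\,|\nu'(h^*)|\,(h^*-h)/V .
\]

At $h^*$ the number $Z$ of vertices in one family is finite. The quantity $\delta=1-\QQ[e^{-tZ}]$ solves $1-\delta=\QQ[e^{-t|B|}(1-\delta)^{d(B)}]$, so $\delta\sim\sqrt{2\mu t/V}$ as $t\downarrow0$. Hence $1-\EE[e^{-t|\cC^{h^*}|}]\sim\EE[d(B)]\sqrt{2\mu t/V}$. The Tauberian theorem \cite[Corollary 8.1.7]{BGT} gives the tail. To pass to $\bar\PP$ we divide by $1-q$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:strict}]
Let $h=\sqrt{2u^*}$, so that $f'(\cL(h^2/2))=1$ by Theorem 1 of \cite{Tas}. Fix an infinite tree and a path $K=(x_0,\dots,x_k)$ from the root, and put $\chi_i=\Lambda_{x_ix_i}$. The precision matrix of $\varphi|_K$ is $\nabla^{\mathsf T}\nabla+\Lambda$. Shifting the field by $h$ gives
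\[
\PP[K\subset\cC^h\mid T]=\prod_ie^{-h^2\chi_i/2}\;\EE\Big[\prod_i1_{\varphi_{x_i}\ge0}\,e^{-h\chi_i\varphi_{x_i}}\,\Big|\,T\Big].
\]
Given the other values on $K$, those with odd $i<k$ are independent Gaussians of variance $1/(2+\chi_i)$. So the last expectation is at most $\prod_{i<k\text{ odd}}\kappa(\chi_i)$. Here $\kappa(\chi)$ is the supremum of $\EE[1_{Y\ge0}e^{-h\chi Y}]$ over Gaussian variables $Y$ of variance $1/(2+\chi)$, and $\kappa(\chi)<1$ for $\chi>0$.

Let $\hat\chi$ be a sum of independent copies of $\gamma$, whose number has generating function $f'/f'(1)$. Sum over the paths and average over $T$. Each even $i$ with $0<i<k$ contributes the factor $f'(1)\EE[e^{-h^2\hat\chi/2}]=f'(\cL(h^2/2))=1$. Each odd one contributes $\theta=f'(1)\EE[e^{-h^2\hat\chi/2}\kappa(\hat\chi)]<1$. So generation $k$ of $\cC^h$ has expected size at most $f'(1)\theta^{\lfloor k/2\rfloor}$, and $\EE|\cC^h|<\infty$. By \eqref{eq:exp} this expectation is infinite at every level $h\le h^*$.
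\end{proof}

\section{The blobs of the random graph}

From now on we assume \eqref{A1} and $h_n\to h^*$. We fix $s$ as in \eqref{eq:supp} with $h_c=h^*$, and write $G=G_n$. There is $c>0$ such that whp $G$ is connected and the nonzero eigenvalues of its Laplacian are at least $c$. This is Lemma 5.3 of \cite{BKW} combined with Cheeger's inequality. We call such a graph \emph{good}. Let $\mathcal G$ be the $\sigma$-field generated by $\phi$, $F$ and the non-special edges, all edges being regarded as pairs of half-edges.

\begin{lem}\label{lem:uniform}
On the event that $G$ is connected, the matching of the special half-edges is uniform given $\mathcal G$.
\end{lem}

\begin{proof}
Let $\tau(G)$ be the number of spanning trees. The product of the nonzero eigenvalues of $\Delta$ is $n\tau(G)$. So, given $G$, the density of $\phi$ on $\{\sum_x\phi_x=0\}$ is $\tau(G)\prod_{xy}w(\phi_x,\phi_y)$ times a constant independent of $G$. Each value of $F$ has probability $1/\tau(G)$. The joint density of the matching and its marks is thus proportional to
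\[
\prod_{xy\in F}w(\phi_x,\phi_y)\prod_{xy\notin F\text{ not special}}(w-s\otimes s)(\phi_x,\phi_y)\prod_xs(\phi_x)^{\sigma_x}.
\]
This does not depend on how the special half-edges are matched. Every such matching gives a connected graph, since it contains $F$.
\end{proof}

It remains to find the degrees $d(B)$ of this configuration model with precision $o(n^{-1/3})$. An index $n$ will refer to the tree built from $p^n$, with $f_\circ(t)=\sum_kp^n_kt^k$ and $f=f_\circ'/f_\circ'(1)$, at level $h_n$.

\begin{lem}\label{lem:perturb}
For large $n$, $|B|$ has a uniformly bounded exponential moment under $\PP_n$ and $\QQ_n$. The law of $(|B|,d(B))$ under $\QQ_n$ converges to its law under $\QQ$ at level $h^*$, $\varkappa_n\to\varkappa$, and $\QQ_n[d(B)]=\nu(h_n)+o(n^{-1/3})$.
\end{lem}

\begin{proof}
Every vertex has $k\ge2$ children, so $\gamma\in[1/2,1]$. The derivative of $\chi/(1+\chi)$ in each of the $k$ terms of $\chi$ is at most $(1+k/2)^{-2}\le1/(2k)$. The $L^1$-Wasserstein distance $\delta$ between the laws of $\gamma$ for $p^n$ and $p$ therefore satisfies $\delta\le C|p^n-p|+\delta/2$.

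It follows that replacing $p$ by $p^n$ changes $\ell$, $\bJ_h$ and $M_h^0$ by $O(|p^n-p|)=o(n^{-1/3})$ in norm, uniformly in $h$ near $h^*$. The proof of Lemma \ref{lem:tails} now applies uniformly in $n$, and \eqref{eq:nu} gives the last claim.
\end{proof}

Put $L=\lceil\log^2n\rceil$.

\begin{prop}\label{prop:stat}
Whp every blob of $G$ has at most $L^{12}$ vertices. For every function $\Phi$ of polynomial growth, whp
\begin{equation}\label{eq:stat}
\Big|\frac1n\sum_{\text{blobs }B}d(B)\,\Phi(|B|,d(B)-1)-\varkappa_n\QQ_n\big[\Phi(|B|,d(B))\big]\Big|\le n^{-2/5}.
\end{equation}
\end{prop}

\begin{proof}
Let $U(x)$ be the universal cover of $G$ rooted at $x$, with children ordered by the labels of the half-edges. If $G$ is good, put $\Theta_x=(\sigma_x,|B_x|,d(B_x))$. Otherwise let $\Theta_x$ be the same triple at the root of $U(x)$, marked independently for each $x$. Let $o_1,o_2$ be independent uniform vertices. Let $T^{(2)}$ consist of two independent marked trees of law $\PP_n$, with triples $\Theta,\Theta'$ at their roots. We will show that
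\begin{equation}\label{eq:TV}
d_{\rm TV}\big((\Theta_{o_1},\Theta_{o_2}),(\Theta,\Theta')\big)\le CL^{11}/n .
\end{equation}

\emph{Step 1: embedding patterns.} Let $U$ be the disjoint union of $U(o_1)$ and $U(o_2)$, and $\pi:U\to G$ the covering map. Patterns now have two roots. We write $K\hookrightarrow G$ if $U\supset K$ and $\pi$ is injective on $K$.

Reveal the matching along $K$, one edge at a time. Each half-edge is matched to a new vertex of prescribed degree $k$ with probability at least $k(np^n_k-|K|)/\sum_jjnp_j^n$. The roots are treated in the same way. Since the nonzero $p_k^n$ are bounded below,
\begin{equation}\label{eq:embed}
\PP[K\hookrightarrow G]\ge(1-C|K|^2/n)\,\PP[T^{(2)}\supset K].
\end{equation}
Given $K\hookrightarrow G$ and the embedding, the remaining half-edges are matched uniformly.

In the next two steps we fix $K$, $a$ and $\omega$ with
\begin{equation}\label{eq:tame}
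|K|\le L,\qquad\max_{x\in K}|a_x|\le L .
\end{equation}
On $\{K\hookrightarrow G\}$ let $\rho_G$ and $\rho_U$ be the densities \eqref{eq:density} for $\pi(K)$ in $G$ and for $K$ in $U$. The two trees of $U$ are marked independently. If $G$ is not good we put $\rho_G=\rho_U$, in agreement with the definition of $\Theta_x$.

\emph{Step 2: from $G$ to $U$.} Let $(\xi_t)$ be the random walk on $U$ with generator $-\Delta$. It projects to the walk on $G$. Put
\[
\eta=\frac1n+\sum_{x\in K}P_x\big[\pi\text{ is not injective on }K\cup\xi_{[0,L]}\big].
\]
If $G$ is good, then for $x,y\in K$,
\[
g_G(\pi x,\pi y)=\int_0^\infty\Big(P_x[\pi\xi_t=\pi y]-\frac1n\Big)dt,\qquad g_U(x,y)=\int_0^\infty P_x[\xi_t=y]\,dt .
\]
Both integrands are at most $e^{-ct}$ in absolute value, the second because trees of minimal degree $3$ are uniformly nonamenable. For $t\le L$ they differ by at most $\eta$. Hence $\|\Sigma_G-\Sigma_U\|\le CL^2\eta$ in operator norm. Since $\|\Sigma_U^{-1}\|\le2D$, we get $\|\Lambda_G-\Lambda_U\|\le CL^2\eta$ whenever $L^5\eta$ is small.

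The exponents in \eqref{eq:density} then differ by at most $CL^5\eta$. The matrix $\Lambda_U^\omega$ is diagonal. Either it has a zero diagonal entry, and then $\rho_U=0$, or all its diagonal entries are at least $1/2$. In the second case $\|\Lambda_G^\omega-\Lambda_U^\omega\|\le CL^3\eta$ gives $\det\Lambda_G^\omega\ge(1-CL^4\eta)\det\Lambda_U^\omega$. So in all cases
\begin{equation}\label{eq:GU}
\rho_G\ge(1-CL^5\eta)_+\,\rho_U .
\end{equation}

\emph{Step 3: from $U$ to $T^{(2)}$.} Consider any pair of trees containing $K$, with degrees in $[3,D]$. By \eqref{eq:quenched}, its density is a linear combination, with fixed nonnegative coefficients, of products
\[
Y=\prod_{y\in\partial K}\gamma_y^{j_y}e^{-t_y\gamma_y},\qquad j_y\in\{0,1\},\quad t_y\le L^2/2 .
\]

We approximate $Y$ by the success probability $Y'$ of an experiment. From each $y\in\partial K$ start a Poisson$(t_y)$ number of discrete-time simple random walks, and $j_y$ additional ones. All are independent and make $L$ steps. The experiment succeeds if each Poisson walk hits the parent of its starting point, no additional walk does, and there are at most $DL^3$ Poisson walks in all.

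Without the last condition, the success probability is $Y$ with $\gamma_y$ replaced by the probability of avoiding $\hat y$ for $L$ steps. This probability is $\gamma_y+O(e^{-cL})$. Given the first two conditions, the number of Poisson walks is Poisson with mean at most $DL^3/2$. As $\gamma_y\ge1/2$, we get $Y'=(1+O(1/n))Y$, uniformly in the trees.

On success, $K$ and the vertices visited by the walks form a pattern $K'$ with $|K'|\le CL^4$. The probability of a family of paths depends only on the degrees along them. Therefore
\[
Y'=\sum_{K'}c(K')\,1\{\text{the trees contain }K'\},
\]
with coefficients $c(K')\ge0$ which do not depend on the trees.

Given $K'\hookrightarrow G$, reveal the matching further along $\xi$. The number of jumps up to time $L$ is dominated by a Poisson$(DL)$ variable. The $i$-th jump causes a failure of injectivity with probability at most $C(|K'|+i)/n$. So $\EE[\eta\mid K'\hookrightarrow G]\le CL^6/n$. Together with \eqref{eq:embed} this gives
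\begin{align*}
\EE\big[1_{K\hookrightarrow G}(1-CL^5\eta)_+Y'(U)\big]&\ge\sum_{K'}c(K')\,\EE\big[1_{K'\hookrightarrow G}(1-CL^5\eta)\big]\\
&\ge(1-CL^{11}/n)\,\EE\big[1_{T^{(2)}\supset K}\,Y'(T^{(2)})\big].
\end{align*}
By \eqref{eq:GU} we conclude that
\begin{equation}\label{eq:GT}
\EE\big[1_{K\hookrightarrow G}\,\rho_G\big]\ge(1-CL^{11}/n)\,\EE\big[1_{T^{(2)}\supset K}\,\rho_{T^{(2)}}\big].
\end{equation}

\emph{Step 4: conclusion.} In $T^{(2)}$, consider the marked pattern formed by the two roots, their blobs, and the children of the vertices of these blobs. By Lemma \ref{lem:perturb} and a Gaussian union bound, it violates \eqref{eq:tame} with probability at most $Ce^{-cL}+CD^Le^{-cL^2}\le1/n$.

If this marked pattern is embedded in $G$, it contains every edge which touches the two blobs. So it determines the two triples in $G$ just as it does in $T^{(2)}$. Different marked patterns of this kind correspond to disjoint events, and the special edges are drawn by the same rule in both graphs. Summing and integrating \eqref{eq:GT} over these patterns proves \eqref{eq:TV}.

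By \eqref{eq:TV}, the expected number of vertices $x$ for which $\Theta_x$ records a size larger than $L$ is at most $CL^{11}$. So whp $G$ is good and there are at most $L^{12}$ such vertices. This bounds the size of every blob.

The sum in \eqref{eq:stat} equals $\sum_x\sigma_x\Phi(|B_x|,d(B_x)-1)$. The terms with $|B_x|>L$ contribute at most $L^C$ whp, and the corresponding part of the expectation on the tree is $O(1/n)$. The other terms are $\Psi(\Theta_x)$, for a function $\Psi$ bounded by $L^C$. Expanding the square and using \eqref{eq:TV},
\[
\EE\Big[\Big(\frac1n\sum_x\Psi(\Theta_x)-\EE_n[\Psi(\Theta)]\Big)^2\Big]\le\frac{L^C}n .
\]
Chebyshev's inequality and \eqref{eq:palm} give \eqref{eq:stat}.
\end{proof}

\section{The critical window}

Theorem \ref{thm:CM} will count the blobs in a cluster. To count its vertices we need one more lemma.

\begin{lem}\label{lem:mass}
In the setting of Theorem \ref{thm:CM}, give vertex $i$ a mass $m_i\ge1$. Assume that $\max_i(m_i+d_i)=N^{o(1)}$, $\sum_im_id_i^2=O(N)$ and $\sum_im_id_i/d_+\to\mu$. Then (a) and (b) remain true when the ordered sizes of the components are replaced by their ordered masses divided by $\mu$.
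\end{lem}

\begin{proof}
Explore the components one after another, starting each at a uniform unexplored half-edge. Each component is a block of consecutive vertices in the order of discovery. This order is size-biased by the $d_i$, so it can be realized by independent exponential clocks of rates $d_i$.

The expected number of clocks ringing in an interval $I$ is $A(I)=\int_I\sum_id_ie^{-d_it}dt$. Their expected mass is $\int_I\mu(t)\,dA(t)$, where
\[
\mu(t)=\frac{\sum_im_id_ie^{-d_it}}{\sum_id_ie^{-d_it}}\le\frac{\sum_im_id_i}{\#\{i:d_i=1\}}\le C,
\]
and $|\mu(t)-\mu(0)|\le Ct$ for $t\le1$. Cut $[0,\infty)$ into $N$ intervals of $A$-measure $1$, and apply Bernstein's inequality to all unions of consecutive ones. Whp, for every interval $I$, both the number and the mass differ from their means by at most $N^{1/100}(1+A(I))^{1/2}$.

So whp every block of $k\ge N^{1/4}$ vertices has mass at most $Ck$. If the block lies among the first $o(N)$ vertices, then its clocks ring before time $o(1)$, and its mass is $(\mu+o(1))k$. Smaller components have mass at most $N^{1/4+o(1)}$, and their squared masses add up to at most $N^{5/4+o(1)}$.

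Given the graph, a component $\cK$ of total degree $d(\cK)$ is explored before $\cK_j$ with probability at most $d(\cK)/|\cK_j|$. The expected number of vertices found before $\cK_j$ is thus at most
\[
|\cK_j|^{-1}\sum_{\cK\ne\cK_j}|\cK|\,d(\cK).
\]
In case (a), for fixed $j$, this is at most $N^{o(1)}\sum_i|\cK_i|^2/|\cK_j|$, which is $o(N)$ in probability. In case (b), for $j=1$, it is at most $d_+|\cK_2|/|\cK_1|$, which is again $o(N)$ in probability. These components have size $o(N)$, so their mass is $(\mu+o(1))|\cK_j|$ in probability.

The bound $Ck$ controls the other components. In case (a) the squared masses of the $\cK_i$, $i>j$, add up to at most $C\sum_{i>j}|\cK_i|^2+o(N^{4/3})$. The claim follows from tightness in $l^2$, since decreasing rearrangement is a contraction. In case (b) all other masses are at most $C|\cK_2|+N^{1/4+o(1)}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:window} and \eqref{eq:super}]
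Let $d_1,\dots,d_N$ and $m_1,\dots,m_N$ be the degrees $d(B)$ and the sizes of the blobs with $d(B)\ge1$. They are $\mathcal G$-measurable. By Lemma \ref{lem:uniform}, given $\mathcal G$, these blobs are joined by a configuration model. Its components, together with the blobs of degree $0$, are the clusters. The blobs of degree $0$ are negligible, because whp their squared sizes add up to at most $nL^{12}$.

By Proposition \ref{prop:stat} and Lemma \ref{lem:perturb}, the following statements hold in probability. First,
\[
\frac{d_+}n\to\varkappa,\qquad\frac Nn\to\varkappa\,\QQ\Big[\frac1{1+d(B)}\Big],\qquad\frac{\sum_im_id_i}{d_+}\to\mu,\qquad\sum_im_id_i^2=O(N).
\]
Next, the empirical law of the $d_i$ converges with all its moments. The size-biased limit is the law of $1+d(B)$ under $\QQ$, which charges $1$ and has variance $V$ by \eqref{eq:V}. Last, by Proposition \ref{prop:crit},
\[
\nu_N=\nu(h_n)+o(n^{-1/3})=1+\big(|\nu'(h^*)|+o(1)\big)(h^*-h_n)+o(n^{-1/3}).
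\]
Every subsequence has a further subsequence along which these statements hold almost surely. We may therefore apply Theorem \ref{thm:CM} and Lemma \ref{lem:mass} conditionally on $\mathcal G$. Put
\[
c_3=\mu\,\varkappa^{2/3}V^{-1/3},\qquad c_4=|\nu'(h^*)|\,\varkappa^{1/3}V^{-2/3}.
\]
Case (b) gives \eqref{eq:super}.

In case (a), let $Z^\varphi=n^{-2/3}(|\cC_j|)_j$ and let $\bar\Phi$ be the right side of \eqref{eq:window}. We obtain $\EE[\Phi(Z^\varphi)\mid\mathcal G]\to\bar\Phi$ in probability. To condition on $G$ instead, let $Z^\psi$ be the same sequence for the second field $\psi$. By \eqref{eq:supp}, $\psi<h_n$ at both ends of every special edge when $n$ is large. So $Z^\psi$ is $\mathcal G$-measurable when $G$ is connected. Since $\varphi$ and $\psi$ are independent copies given $G$,
\[
\EE\Big[\big(\EE[\Phi(Z^\varphi)\mid G]-\bar\Phi\big)^2\Big]=\EE\big[(\Phi(Z^\varphi)-\bar\Phi)(\Phi(Z^\psi)-\bar\Phi)\big].
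\]
Conditioning on $\mathcal G$ shows that the right side tends to $0$. This proves \eqref{eq:window}.

Finally, the degrees are bounded, so $G_n$ is simple with probability bounded away from zero. Given this event it is uniform. Both conclusions are convergences in probability, so they survive the conditioning.
\end{proof}

\end{document}
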